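# A short proof that thick combing paths make definite progress in outer space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horbez proved that a combing path in the ε-thick part of outer space has length comparable to the Lipschitz distance between its endpoints. We give a short proof using one potential function. The proof gives explicit constants, and the multiplicative constant does not depend on the rank. It also bounds the simplicial length of every combing path, thick or not.

## 1. Introduction

Let $CV_n$ be outer space, with $n\ge2$ and all graphs of volume 1. Let $\Lambda(X,Y)\ge 1$ be the least Lipschitz constant of a difference of markings $X\to Y$, and let $d=\log\Lambda$. A point is *ε-thick* if it has no loop of length less than ε.

The combing path $\gamma$ from $B$ to $A$ is defined by surgery of sphere systems [Hat, HV, Hor]; we recall it in §2. It has vertices $B=X_0,X_1,\dots,X_N=A$, and consecutive vertices share a closed simplex. As in [Hor, §3], its length is
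$$l(\gamma)=\sum_{k=0}^{N-1}d(X_{k+1},X_k).$$

**Theorem 1.** *If the combing path $\gamma$ from $B$ to $A$ stays in the ε-thick part of $CV_n$, then*
$$\frac{l(\gamma)}{K}-L\le d(A,B)\le l(\gamma),\qquad\text{where } K=\frac1{\varepsilon\log 2},\quad L=\log(60n).$$

For $X,Y$ in a common closed simplex, with edge lengths $w_X,w_Y$, put
$$\delta(X,Y)=\sum_e\max\{w_X(e)-w_Y(e),\,0\}=\tfrac12\|w_X-w_Y\|_1\le 1 .$$
We deduce Theorem 1 from the following estimate, which has no thickness hypothesis.

**Theorem 2.** *For every combing path from $B$ to $A$,*
$$\sum_{k=0}^{N-1}\delta(X_k,X_{k+1})\le\log_2\big(60n\,\Lambda(A,B)\big).$$

**Previous work.** Theorem 1, with unspecified constants depending on $n$ and ε, is the main theorem of Horbez [Hor]. His is the only proof I know of. Later work on surgery paths concerns the sphere complex [HiHo, CQR], or derives quasi-geodesy from a growth hypothesis [HaHe, §3].

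Horbez's proof has two parts.

1. It compares $d$ with the logarithm of an intersection number. This uses Guirardel's core, the Behrstock–Bestvina–Clay description of its slices [BBC], estimates on changes of basis, and the quasi-symmetry of $d$ on the thick part.
2. It shows that intersection numbers grow exponentially along the path. This uses a recursive labelling of spheres, a separate treatment of exceptional surgeries, and a finiteness argument in the spine.

**What is new.** The proof below replaces both parts and uses none of these tools. Theorem 2 and the explicit constants are, to my knowledge, also new. We do not reprove Horbez's estimates on intersection numbers, since we do not need them.

The idea is to put one point on each sphere of $A$, and to count the pieces of a sphere $s$ that separate these points. Surgery distributes this count among the children of $s$. So the weighted mean of its logarithm drops by at least the weight that moves. At $B$, bounded cancellation shows that the mean count is at most $30n\Lambda(A,B)$.

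**Credit.** The idea of averaging a complexity against the weights is Horbez's. That surgery can halve the intersections with an object avoiding the surgery disk is classical; see [HaHe, §3] for spheres. Lemma 3 is well known [GP, Hor], and we include its proof. Lemma 5 is in the spirit of [BBC].

## 2. Background

### Two standard facts

Write $T_X$ for the universal cover of the graph $X$. We use two facts about maps between graphs.

**(F1) Candidates** (White; Francaviglia–Martino [FM, §3]). $\Lambda(X,Y)$ equals the length ratio $\ell_Y(\alpha)/\ell_X(\alpha)$ for some loop $\alpha$ that is an embedded circle, figure eight or barbell in $X$.

**(F2) Bounded cancellation** ([Coo]; with this constant, [BFH, Proposition 2.4]). Let $X,Y\in CV_n$, and let $f:T_X\to T_Y$ be equivariant and $\Lambda$-Lipschitz. If $f(a)=f(b)$, then $f([a,b])$ lies within distance $\Lambda$ of $f(a)$.

### Spheres

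Let $M=\#_n S^1\times S^2$. A *sphere set* is a finite set of disjoint embedded spheres in $M$. A sphere is *essential* if it bounds no ball. A *system* is a sphere set whose spheres are essential and pairwise non-parallel. It is *simple* if it cuts $M$ into simply connected parts, which are then 3-spheres with holes.

Points of $CV_n$ are isotopy classes of simple systems with positive weights of sum 1 [Hat]. The corresponding metric graph is the dual graph, which has at most $3n-3$ edges.

We also give sphere sets weights $w(s)\ge0$ of sum 1, vanishing on inessential spheres. Such a set *represents* the weighted system obtained by deleting the spheres of weight zero and merging parallel spheres, adding their weights.

Fix a system $\Sigma$ representing $A$. All other spheres are taken transverse to $\Sigma$; a sphere that belongs to $\Sigma$ is pushed off it. Cutting along $\Sigma$ divides $M$ into *chambers* and each sphere into *pieces*. A sphere disjoint from $\Sigma$ is a single piece. An essential sphere is *normal* if

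* (i) each piece meets each boundary sphere of its chamber in at most one circle, and
* (ii) no piece is a disk isotopic, rel boundary, into the boundary of its chamber.

Every system can be isotoped so that its spheres are normal [Hat, HV].

### Combing paths

Consider three moves on a weighted sphere set $S$.

* **(D) Doubling.** Replace each sphere by two nearby parallel copies, each with half its weight.
* **(S) Surgery.** Take disjoint disks in $\Sigma$, each meeting $S$ exactly in its boundary, such that the disks attached to any one sphere are attached on the same side of it. Cut $S$ along their boundaries and cap off with parallel copies of the disks. The spheres obtained from $s$ are its *children*; an untouched sphere is its own child. Divide the weight of $s$ equally among its essential children.
* **(N) Normalization.** Delete the inessential spheres, merge parallel spheres, and isotope the resulting system so that it is normal.

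The combing path [Hor, §1.4] starts from a normal system representing $B$. It repeats the sequence (D), (S), (S), (N), using all innermost disks in each surgery, until the system is disjoint from $\Sigma$. Its vertices are $B$, the points represented after each surgery, and finally $A$. It is part of the construction that this process stops and stays in $CV_n$ [HV].

Our proof applies to these moves in any order. It also allows any division of weight in (S) such that, when there are at least two essential children, none gets more than half. In particular, one may divide equally among isotopy classes of children.

In (S), the children of $s$ can be pushed off $S$, to the side of $s$ that carries the disks. So the points represented before and after the move share a closed simplex. The sphere $s$ and its children then cobound a 3-sphere with holes $W$. If $s$ is essential, a ball bounded by a child cannot contain $s$, so it lies outside $W$. Adding these balls to $W$ shows:

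> **(∗)** An essential sphere has at least one essential child. If it has exactly one, it is parallel to that child.

### Normal spheres in the universal cover

Tildes denote lifts to the universal cover $\widetilde M$. We use the words chamber and piece there too. The ends of $\widetilde M$ and of each tree $T_X$ are identified with $\partial F_n$.

A lift of an essential sphere partitions the ends into two nonempty sets. This partition is invariant under isotopy, and agrees with the partition given by the dual edge. Two lifts *cross* if each side of one shares an end with each side of the other. Disjoint spheres do not cross.

**Lemma 3.** *A lift $\tilde s$ of a normal sphere has at most one piece in each chamber, and it crosses every sphere $\tilde\sigma$ of $\widetilde\Sigma$ that it meets.*

*Proof.* The pieces of $\tilde s$ are the vertices of a finite tree $\tau$, with one edge for each circle of $\tilde s\cap\widetilde\Sigma$. By (i), the natural map $\tau\to T_A$ is locally injective, hence injective. This proves the first claim.

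Suppose $\tilde s$ meets $\tilde\sigma$, and choose a side of $\tilde\sigma$. That side contains a leaf of $\tau$, which is a disk piece $E$ in a chamber $P$. By (ii), each side of $E$ in $P$ contains a whole boundary sphere of $P$. The half-spaces behind these two spheres miss $\tilde s$. They lie on opposite sides of $\tilde s$, and both lie on the chosen side of $\tilde\sigma$. ∎

## 3. The potential

A *pinning* $x$ for a sphere set $S$ is a choice of one point, a *pin*, on each sphere of $\Sigma$, away from $S$. Thus every boundary sphere of every chamber, in $M$ or in $\widetilde M$, carries one pin.

Chambers are simply connected, so each piece divides its chamber in two. Let $c_x(s)$ be the number of pieces of $s$ that separate two pins of their chamber. Define
$$\Phi_x(S)=\sum_{s\text{ essential}}w(s)\log_2c_x(s),\qquad \Phi(S)=\max_x\Phi_x(S).$$

Let $b_x(s)$ be the number of chambers of $\widetilde M$ that have pins on both sides of a given lift $\tilde s$. For essential $s$,
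$$1\le b_x(s)\le c_x(s),\qquad\text{and}\qquad b_x(s)=c_x(s)\ \text{ if $s$ is normal.}\tag{1}$$
Indeed, both sides of $\tilde s$ are unbounded and so contain pins. Any two pins are joined by a chain of pins in which consecutive ones share a chamber. Hence $b_x(s)\ge1$. If $\tilde s$ separates two pins of a chamber, an arc joining them in that chamber meets some piece an odd number of times, so that piece separates them. The converse holds when $\tilde s$ has only one piece in the chamber, which gives the equality by Lemma 3.

In particular, $\Phi\ge0$.

**Lemma 4.** *Moves (D) and (N) do not increase $\Phi$. A move (S) that changes the represented point from $X$ to $X'$ decreases $\Phi$ by at least $\delta(X,X')$.*

*Proof.* **(D).** The doubled set is the union of two copies $S^+,S^-$ of $S$, each isotopic to $S$ by an isotopy preserving $\Sigma$. For any pinning $x$, its potential is $\frac12\Phi_x(S^+)+\frac12\Phi_x(S^-)\le\Phi(S)$.

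**(S).** Let $S'$ be the result of the move, and choose $x$ with $\Phi_x(S')=\Phi(S')$. Sliding a pin within its component of $\Sigma\setminus S'$ changes nothing. The surgery disks are disjoint closed disks in $\Sigma\setminus S'$, so they cannot fill a component. We may therefore assume that the pins avoid them. Then $x$ is also a pinning for $S$.

The pieces of the children of $s$ are the pieces of $s$, with some boundary circles capped off. The capping takes place near the disks, away from the pins, so each piece partitions the pins as before. Hence $c_x(s)$ is the sum of $c_x$ over the children of $s$.

In particular, no sphere's contribution to $\Phi_x$ increases when it is replaced by its children. Say that an essential sphere $s$ *splits* if it has at least two essential children $s_j$. These receive fractions $p_j\le\frac12$ of its weight, so by concavity
$$\sum_jp_j\log_2c_x(s_j)\le\log_2\sum_jp_j\,c_x(s_j)\le\log_2c_x(s)-1 .$$
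Let $\mu$ be the total weight of the spheres that split. Then
$$\Phi(S')=\Phi_x(S')\le\Phi_x(S)-\mu\le\Phi(S)-\mu .$$
By (∗), the weight of a sphere that does not split stays in its isotopy class. So $\delta(X,X')\le\mu$.

**(N).** Deleting spheres of weight zero does not change $\Phi$, so assume that all spheres of $S$ are essential. Let $S^\circ$ be the normalized system, and let $s^\circ\in S^\circ$ be the sphere isotopic to $s\in S$. Given a pinning $y$ for $S^\circ$, it suffices to find a pinning $x$ for $S$ with
$$c_y(s^\circ)\le c_x(s)\quad\text{for all }s\in S.\tag{2}$$

The tree $T$ dual to $\widetilde S$ is a subdivision of the tree dual to $\widetilde{S^\circ}$. Each lift $\tilde s$ corresponds to a lift $\tilde s^\circ$ with the same partition of the ends, and this matches their sides.

Let $\tilde\sigma$ be a sphere of $\widetilde\Sigma$. Its $y$-pin lies in a component of $\widetilde M\setminus\widetilde{S^\circ}$, which determines a vertex $v$ of $T$. The components of $\widetilde M\setminus\widetilde S$ that meet $\tilde\sigma$ are the vertices of a subtree of $T$. Place the $x$-pin of $\tilde\sigma$ in the one nearest to $v$. Do this for one lift of each sphere of $\Sigma$, and translate.

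Fix $\tilde s$. If the two pins of every $\tilde\sigma$ lie on matching sides of $\tilde s$ and $\tilde s^\circ$, then $b_y(s^\circ)=b_x(s)$, and (2) follows from (1).

Otherwise, for some $\tilde\sigma$, the edge $\tilde s$ separates $v$ from the nearest vertex of the subtree, and hence from the whole subtree. So $\tilde\sigma$ lies entirely on the side of $\tilde s$ away from $v$. It therefore crosses neither $\tilde s$ nor $\tilde s^\circ$, and by Lemma 3 it misses $\tilde s^\circ$. Since it contains its $y$-pin, it lies on the side of $\tilde s^\circ$ towards $v$.

Write $U\sqcup V$ for the partition of the ends given by $\tilde s$, with $U$ on the side of $v$. The position of $\tilde\sigma$ relative to $\tilde s$ shows that it does not separate $U$. Its position relative to $\tilde s^\circ$ shows that it does not separate $V$. So the partition given by $\tilde\sigma$ is also $U\sqcup V$. Hence $\tilde s^\circ$, like $\tilde\sigma$, crosses no sphere of $\widetilde\Sigma$. By Lemma 3 it is a single piece, so $c_y(s^\circ)\le1\le c_x(s)$. ∎

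**Lemma 5.** *If $S$ is a normal system with positive weights representing $B$, then $\Phi(S)\le\log_2\big(30n\,\Lambda(A,B)\big)$.*

*Proof.* Put $\Lambda=\Lambda(A,B)$. Fix an equivariant $\Lambda$-Lipschitz map $f:T_A\to T_B$ and a pinning $x$. Let $\tilde\sigma$ be a sphere of $\widetilde\Sigma$, and let $m\in T_A$ be the midpoint of its dual edge. Its pin lies in a component $R$ of $\widetilde M\setminus\widetilde S$, dual to a vertex $v\in T_B$. We claim that
$$\operatorname{dist}(v,f(m))\le\Lambda+1.\tag{3}$$

Let $H$ be either of the two closed half-trees bounded by $m$. The map $f$ induces the identity on $\partial F_n$, so the subtree $f(H)$ contains every line of $T_B$ that joins two ends of $H$. One such line passes within distance 1 of $v$:

* If $\tilde\sigma$ meets a boundary sphere $\tilde s$ of $R$, then they cross, by Lemma 3. So one such line contains the edge $\tilde s$, and hence $v$.
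* Otherwise $\tilde\sigma\subset R$. Since $R$ is bounded, the $H$-side of $\tilde\sigma$ contains the whole half-space behind some boundary sphere $\tilde s$ of $R$. The far endpoint of the edge $\tilde s$ has valence at least 3, so it lies on such a line. Its distance from $v$ is $w(s)\le1$.

To prove (3), we may assume $\operatorname{dist}(v,f(m))>1$. Let $p$ be the point of $[v,f(m)]$ at distance 1 from $v$. For both half-trees $H$, the subtree $f(H)$ contains $f(m)$ and comes within distance 1 of $v$, so it contains $p$. Thus $p=f(a)=f(b)$ with $m\in[a,b]$. By (F2), $\operatorname{dist}(p,f(m))\le\Lambda$. This proves (3).

Now take a chamber of $M$ with $k$ boundary spheres, and lift it. Its pins determine vertices $v_1,\dots,v_k$ of $T_B$. The corresponding midpoints in $T_A$ are at distance at most 1 from each other, so (3) gives
$$\operatorname{dist}(v_1,v_i)\le 2(\Lambda+1)+\Lambda\le5\Lambda .$$
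By Lemma 3, the pieces that separate pins in this chamber belong to distinct spheres of $\widetilde S$. Each of these spheres is an edge of some segment $[v_1,v_i]$. Their total weight is therefore at most $5k\Lambda$.

The numbers $k$ sum to $2|\Sigma|<6n$ over the chambers of $M$. Hence $\sum_sw(s)c_x(s)\le30n\Lambda$. By concavity, $\Phi_x(S)\le\log_2(30n\Lambda)$. ∎

## 4. Proofs of the theorems

*Proof of Theorem 2.* By Lemma 5, the potential starts at a value at most $\log_2(30n\Lambda(A,B))$, and by (1) it is never negative. By Lemma 4, the sum of $\delta$ over the surgery segments of $\gamma$ is at most this starting value. The final segment, ending at $A$, adds at most 1. ∎

*Proof of Theorem 1.* The inequality $d(A,B)\le l(\gamma)$ is the triangle inequality. For the other inequality, we show that
$$d(X,Y)\le\delta(X,Y)/\varepsilon\tag{4}$$
whenever $X$ is ε-thick and shares a closed simplex with $Y$.

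Take $\alpha$ as in (F1). Put $j=1$ if $\alpha$ is a circle, and $j=2$ otherwise. Then $\ell_X(\alpha)\ge j\varepsilon$, and $\alpha$ passes through each point of $X$ at most $j$ times.

Let $G$ be the graph of the common simplex, so that $X$ is obtained from $G$ by collapsing a forest. Lift $\alpha$ to $G$ by inserting an embedded arc of the forest at each passage through a vertex. The lifted loop runs over each edge of $G$ at most $j$ times, so
$$\ell_Y(\alpha)\le\ell_X(\alpha)+j\,\delta(X,Y).$$
Thus $\Lambda(X,Y)\le1+\delta(X,Y)/\varepsilon$, which gives (4).

Summing (4) along $\gamma$ and applying Theorem 2, we obtain
$$l(\gamma)\le\frac1\varepsilon\log_2\big(60n\,\Lambda(A,B)\big)=K\big(d(A,B)+L\big).\qquad∎$$
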